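# Optimal estimation and testing of perimeter using calibrated graph cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the perimeter of a set $\Omega\subset D=(0,1)^d$, $d\ge2$, can be recovered from $n$ uniform points of $D$ labelled by their membership in $\Omega$. For boundaries of class $C^\beta$ we find the exact order of the minimax error for every $\beta>1$. Under the rolling ball condition it is $n^{-4(d+2)/((d+1)(d+5))}$, which is $n^{-16/21}$ in the plane. The optimal estimator is a graph cut in which only the edges pointing against a preliminary normal field are counted. The same construction gives a lower confidence bound for the perimeter that is valid for every measurable set and every dimension, without asymptotics, and that adapts to the optimal accuracy for smoothness up to $C^{1,1}$. For sets with no regularity, we show that $n^{-2/(d+1)}$ is the finest resolution at which perimeter can be tested.

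## 1. Introduction

Let $\Omega$ be an unknown subset of $D=(0,1)^d$, $d\ge 2$. We observe independent uniform points $X_1,\dots,X_n$ in $D$, together with their labels $Y_i=\mathbf 1_\Omega(X_i)$, and we wish to estimate the perimeter of $\Omega$.

Our starting point is the estimator of García Trillos, Slepčev and von Brecht [12], which counts the edges of a random geometric graph whose endpoints have different labels. It is consistent for every set of finite perimeter. For smooth sets, optimizing their error bound gives $n^{-2/5}$ when $d\le5$ and $n^{-4/(d+5)}$ when $d\ge5$. They also obtain asymptotic confidence intervals when $d\le4$. Other estimators are reviewed in Subsection 1.2.

These results leave open what the best possible accuracy is. We answer this question in all dimensions and for all degrees of smoothness, with no logarithmic gap. The plain graph cut is not optimal, but it becomes optimal once a suitable control variate is subtracted. The resulting statistic keeps a useful feature of the graph cut: when the edge weights are nonnegative, its mean never exceeds the perimeter. This leads to inference that requires no assumption on $\Omega$.

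### 1.1. Set-up and main results

We write $m=d-1$ and use the perimeter relative to $D$,
$$\operatorname{Per}(\Omega)=\sup\Big\{\int_\Omega \operatorname{div}V : V\in C_c^\infty(D;\mathbb R^d),\ |V|\le1\Big\}.$$
For $\beta>1$, let $\|v\|_\beta$ be the sum of the sup norms of the partial derivatives of $v$ of order less than $\beta$ and of the $(\beta+1-\lceil\beta\rceil)$-Hölder seminorms of those of order $\lceil\beta\rceil-1$. For $L\ge3$, let $\mathcal V_\beta(L)$ consist of the functions $v:\mathbb R^d\to\mathbb R$ with
$$\|v\|_\beta\le L,\qquad \max(|v|,|\nabla v|)\ge 1/L,\qquad v\ge 1/L\ \text{ outside }[1/L,1-1/L]^d .$$
Our class of sets is $\mathcal S_\beta(L)=\{\{v<0\}:v\in\mathcal V_\beta(L)\}$. Up to a change of constants, $\mathcal S_2(L)$ is the usual class of sets that stay away from $\partial D$ and satisfy a two-sided rolling ball condition. Unless stated otherwise, $c,C>0$ depend only on $d,\beta,L$.

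Define the exponents and the rate
$$a_1=\frac{4(\beta-1)(2\beta+d-2)}{(\beta+d-1)(4\beta+d-3)},\qquad a_2=\frac{2\beta+d-1}{2(\beta+d-1)},\qquad r_n=n^{-\min(a_1,a_2)}.$$
We have $a_1<a_2$ exactly when $2(\beta-2)(4\beta+d-3)<d^2-1$, that is, when
$$\beta<\beta_*:=\tfrac18\big(11-d+\sqrt{9d^2+10d+17}\big).$$
Note that $2<\beta_*<d+\frac12$. Two length scales appear throughout:
$$h=n^{-1/(\beta+d-1)},\qquad \varepsilon=h^{(4\beta+2d-4)/(4\beta+d-3)}\le h .$$
With $\tau=h^{\beta-1}$, they satisfy
$$\varepsilon^{2\beta-2}=\frac{\tau}{n\,\varepsilon^{(d+1)/2}}=n^{-a_1},\qquad \sqrt{h^\beta/n}=h^{\beta+m/2}=n^{-a_2}.\tag{1.1}$$

Given a bounded radial kernel $K$ supported in the closed unit ball, put $K_\varepsilon(z)=\varepsilon^{-d-1}K(z/\varepsilon)$. The mean of the corresponding rescaled graph cut is the non-local perimeter
$$\operatorname{Per}_\varepsilon(\Omega)=\int_\Omega\int_{D\setminus\Omega}K_\varepsilon(z'-z)\,dz'dz .$$

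**Lemma 1.1.** *For every $\beta>1$ there is such a kernel $K$ for which*
$$|\operatorname{Per}_\varepsilon(\Omega)-\operatorname{Per}(\Omega)|\le C\varepsilon^{2\beta-2}\qquad\text{for all }\Omega\in\mathcal S_\beta(L)\text{ and all }0<\varepsilon\le c .$$
*If $\beta\le2$, one may take $K=(2/\sigma_d)\mathbf 1_{\{|z|\le1\}}$, where $\sigma_d=\int_{|z|\le1}|z_1|\,dz$.*

We fix this kernel, using the indicator when $\beta\le2$. In that case the graph is the unweighted one of [12], and [12, Lemma 2.1] gives
$$\operatorname{Per}_\varepsilon(\Omega)\le\operatorname{Per}(\Omega)\qquad\text{for every measurable }\Omega\subset D .\tag{1.2}$$

We now define the estimator. Let $n\ge4$, $n_1=\lfloor n/2\rfloor$, $I=\{n_1+1,\dots,n\}$ and $n_2=|I|$. Choose a *pilot* $u\in\mathcal V_\beta(L)$ such that $\hat\Omega=\{u<0\}$ reproduces the first $n_1$ labels. To make the choice measurable, take the first such element of a fixed sequence that is dense in $\mathcal V_\beta(L)$ for the uniform norm on $D$. One exists almost surely when $\Omega\in\mathcal S_\beta(L)$. If there is none, all our statistics are set to $0$. Put
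$$s(z,z')=\operatorname{sign}\big(u(z')-u(z)\big),\qquad w(z)=\int_D K_\varepsilon(z'-z)\,s(z,z')\,dz'.$$
The *calibrated graph cut* is
$$\begin{aligned}\hat P_n={}&\int_{\hat\Omega}w+\frac1{n_2}\sum_{i\in I}\big(Y_i-\mathbf 1_{\hat\Omega}(X_i)\big)w(X_i)\\&+\frac1{n_2(n_2-1)}\sum_{i\ne j\in I}K_\varepsilon(X_j-X_i)\,Y_i(1-Y_j)\big(1-s(X_i,X_j)\big),\end{aligned}\tag{1.3}$$
projected onto the bounded interval $[0,\sup_{\mathcal S_\beta(L)}\operatorname{Per}]$. The last sum involves only the *backward* cut edges, which leave $\Omega$ although the pilot does not increase along them.

**Theorem 1.2.** *For all $d\ge2$, $\beta>1$ and $L\ge3$,*
$$\sup_{\Omega\in\mathcal S_\beta(L)}\mathbb E\big(\hat P_n-\operatorname{Per}(\Omega)\big)^2\le Cr_n^2 .$$

No procedure does better, whether or not it uses a graph.

**Theorem 1.3.** *For all $d\ge2$ and $\beta>1$ there are $L_0$ and $c>0$ such that, for $L\ge L_0$,*
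$$\liminf_{n\to\infty}\ \inf_{\tilde P}\ \sup_{\Omega\in\mathcal S_\beta(L)}\mathbb P\big(|\tilde P-\operatorname{Per}(\Omega)|\ge cr_n\big)\ge\tfrac13 ,$$
*where the infimum is over all estimators. If $\beta\ge2$, the supremum may be restricted to convex sets.*

**Remark 1.4.** For $\beta=2$ the exponents of $n^{-1}$ compare as follows. The second row ignores logarithms.

| | $d=2$ | $d=3$ | $d=4$ | $d\ge5$ |
|---|---|---|---|---|
| graph cut [12] | $2/5$ | $2/5$ | $2/5$ | $\frac4{d+5}$ |
| hull estimators [1, 3] | $2/3$ | $1/2$ | $2/5$ | $\frac2{d+1}$ |
| minimax | $16/21$ | $5/8$ | $8/15$ | $\frac4{d+5}\cdot\frac{d+2}{d+1}$ |

By Chebyshev's inequality, $\hat P_n\pm C\alpha^{-1/2}r_n$ is a confidence interval of level $1-\alpha$ in every dimension, uniformly over $\mathcal S_\beta(L)$. For $\alpha<1/3$, Theorem 1.3 excludes intervals of length $o(r_n)$.

Without a regularity assumption there is no useful upper confidence bound, because a set of tiny volume can have huge perimeter. Lower confidence bounds do exist, and they can attain the minimax rate.

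**Theorem 1.5.** *Let $\alpha\in(0,1)$. There is a statistic $\underline P_n$, depending only on the data, $d$ and $\alpha$, with properties (i) and (ii) below.*

*(i) For every $n\ge4$ and every measurable $\Omega\subset D$, $\ \mathbb P\big(\underline P_n\le\operatorname{Per}(\Omega)\big)\ge1-\alpha$.*

*(ii) For every rational $\beta\in(1,2]$ and every $L$,*
$$\sup_{\Omega\in\mathcal S_\beta(L)}\mathbb E\big(\operatorname{Per}(\Omega)-\underline P_n\big)_+\le C(d,\beta,L,\alpha)\,r_n .$$

*(iii) Conversely, let $\beta\in(1,2]$ and $L\ge L_0$. For any statistic satisfying the inequality in (i) on $\mathcal S_\beta(L)$, the supremum in (ii) is at least $c(d,\beta,\alpha)\,r_n$ for large $n$.*

The rationals may be replaced by any countable subset of $(1,2]$. Since the classes are nested up to a change of $L$, the statistic attains $r_n\,n^{o(1)}$ for every $\beta\in(1,2]$.

To test the hypothesis $\operatorname{Per}(\Omega)\le\rho$, which is the problem of [12, Proposition 1.9], one rejects when $\underline P_n>\rho$. This test has level $\alpha$ over all measurable sets. On the classes in (ii), its type II error is at most $Cr_n/(\operatorname{Per}(\Omega)-\rho)$.

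For alternatives with no regularity we use the property testing formulation of [18, 20]. Fix $\rho,\eta>0$. Call $\Omega$ *$\delta$-far* if $|\Omega\triangle E|>\delta$ for every $E\subset D$ with $\operatorname{Per}(E)\le(1+\eta)\rho$. A *$\delta$-tester* accepts every set of perimeter at most $\rho$ and rejects every $\delta$-far set, in each case with probability at least $2/3$.

**Proposition 1.6.** *There are $c,C>0$, depending on $d,\rho,\eta$, such that for large $n$ a $\delta$-tester exists if $\delta\ge Cn^{-2/(d+1)}$ and does not exist if $\delta\le cn^{-2/(d+1)}$.*

Thus the scale $n^{-2/(d+1)}$, identified in [12] as the consistency threshold of the graph cut, limits every procedure.

**Remark 1.7.** Our results concern statistical accuracy. We do not give a fast algorithm for finding the pilot, and we do not identify sharp constants.

*Outline.* Subsection 1.3 explains the main ideas. Theorems 1.2, 1.3 and 1.5 are proved in Sections 2, 3 and 4, and Proposition 1.6 in Subsection 4.1. The appendices contain the bias estimate, the analysis of the pilot, and the Hellinger estimate behind the lower bound.

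### 1.2. Discussion

For labelled samples, Cuevas, Fraiman and Rodríguez-Casal [8] obtained the rate $n^{-1/(2d)}$ by estimating the Minkowski content. Pateiro-López and Rodríguez-Casal [22] improved it to $(\log n/n)^{1/(d+1)}$ under rolling ball conditions. Armendáriz, Cuevas and Fraiman [4] proved asymptotic normality with unequal sampling rates inside and outside the set. Estimators based on Delaunay and Voronoi tessellations were studied by Jiménez and Yukich [15] and by Thäle and Yukich [26]. The hull estimators of Arias-Castro and Rodríguez-Casal [3] and of Aaron, Cholaquidis and Fraiman [1] use only the points inside $\Omega$, so they also apply here.

The minimax rate for recovering the set itself is $h^\beta$ [17, 19]. The exponent $a_2$ is the one known for the volume. It is attained by correcting a pilot with a linear statistic computed from fresh data; see Gayraud [13] and Arias-Castro, Pateiro-López and Rodríguez-Casal [2]. Kim and Korostelev [16] treat functionals of planar boundary fragments in binary images, including length. Reiß and Wahl [23] treat nonlinear functionals of a boundary function that involve no derivatives. For very smooth boundaries, the rate $n^{-a_2}$ is what these works lead one to expect. The main new points here are the exponent $a_1$, the estimator that attains it, and the lower bound showing that it cannot be improved.

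Several ideas are borrowed from other settings.

- The identity (1.4) below is the calibration of a non-local perimeter by a foliation, due to Cabré [7] and Pagliari [21]. We use it as a control variate.
- A change of rate at a critical smoothness is familiar for quadratic functionals since Bickel and Ritov [6].
- The role of unusually close pairs in a random design, and lower bounds by matching mixtures, appear in Robins et al. [24] and Shen et al. [25]. See [9] for a recent two-scale estimator. Our observations are noiseless, so the likelihoods are indicators, and we compare the mixtures by a volume argument.
- One-sided inference for functionals that admit no upper confidence bound goes back to Donoho [10].

Kothari, Nayyeri, O'Donnell and Wu [18] and Neeman [20] test surface area by querying pairs of points of their own choice. Testing from random samples is studied in dimension one in [5]. The positive half of Proposition 1.6 is a short consequence of Neeman's smoothing argument, which we reproduce, and a variance bound as in [12].

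### 1.3. Outline of the argument

Since $s$ is antisymmetric and $K$ is even, the integral of $K_\varepsilon(z'-z)s(z,z')$ over $\Omega\times\Omega$ vanishes. Hence, for every measurable $\Omega\subset D$,
$$\operatorname{Per}_\varepsilon(\Omega)=\int_\Omega w+\iint_{D\times D}\phi,\qquad \phi(z,z')=K_\varepsilon(z'-z)\,\mathbf 1_\Omega(z)\mathbf 1_{D\setminus\Omega}(z')\big(1-s(z,z')\big).\tag{1.4}$$
This identity holds for any bounded antisymmetric $s$. It shows that, given the pilot, (1.3) has mean exactly $\operatorname{Per}_\varepsilon(\Omega)$.

For any bounded $\phi$, write $\phi_1(z)=\int_D\phi(z,z')dz'$ and $\phi_2(z')=\int_D\phi(z,z')dz$. Hoeffding's variance formula [14] gives
$$\operatorname{Var}\Big(\frac1{n_2(n_2-1)}\sum_{i\ne j\in I}\phi(X_i,X_j)\Big)\le\frac2{n_2}\int(\phi_1^2+\phi_2^2)+\frac2{n_2(n_2-1)}\iint\phi^2 .\tag{1.5}$$

The pilot finds the normal to within an angle of order $\tau$. A backward edge must then be nearly tangent to $\partial\Omega$ and very close to it, so only a fraction $\tau^2$ of the cut edges are backward. The standard deviation of the edge count drops to $\tau/(n\varepsilon^{(d+1)/2})$. Balancing this against the bias gives (1.1).

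For the lower bound we perturb a ball at two scales. A random perturbation at scale $h$ hides the normal. On top of it we place one of two random ripples at scale $\varepsilon$, which have the same distribution at each point but different surface areas. Only two sample points near the same ripple can distinguish them. Even when such a pair exists, the observer is unlikely to know that it lies near the boundary, and the proof quantifies this second effect.

## 2. Proof of Theorem 1.2

It suffices to consider large $n$. Let $\Omega=\{v<0\}$ with $v\in\mathcal V_\beta(L)$.

For $p\in\partial\Omega$ we use orthonormal coordinates $z=(x,t)\in\mathbb R^m\times\mathbb R$ centred at $p$, with the $t$-axis along $\nabla v(p)$. Write $Z_p(r)=(-r,r)^d$ in these coordinates. Fix $r_0\le1/(4L^2)$ so small that $Z_p(4r_0)\subset D$ and the gradient of every function in $\mathcal V_\beta(L)$ oscillates by at most $1/(8dL)$ on this cube. By the implicit function theorem,
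$$\Omega\cap Z_p(4r_0)=\{t<f(x)\},\qquad |f|\le r_0/3,\qquad \|f\|_\beta\le C .$$
Let $p$ range over a maximal $(r_0/2)$-separated subset of $\partial\Omega$. This gives at most $C$ *charts*, and the cubes $Z_p(r_0)$ cover the $(r_0/2)$-neighbourhood of $\partial\Omega$. In particular $\operatorname{Per}(\Omega)\le C$.

In each chart put $G(x)=u(x,f(x))$, so that $\|G\|_\beta\le C$. For $x\in(-2r_0,2r_0)^m$ define
$$M(x)=\sup_{|x'-x|\le h}\big(h^{-\beta}|G(x')|+h^{1-\beta}|\nabla G(x')|\big).$$
Write $\langle M^j\rangle$ for the sum over the charts of $\int_{(-2r_0,2r_0)^m}M^j\,dx$. The next lemma is proved in Appendix B.

**Lemma 2.1.** *We have $\mathbb E\langle M^j\rangle\le C$ for $1\le j\le4$. Moreover, there is an event $\mathcal G$, determined by the first $n_1$ points and with $\mathbb P(\mathcal G^c)\le Ce^{-cn}$, on which:*

*(i) the $(r_0/2)$-neighbourhood of $\partial\Omega$ contains $\Omega\triangle\hat\Omega$, and $|u|\le1/(4L)$ on this neighbourhood;*

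*(ii) $\partial_tu\ge1/(4L)$ on $Z_p(4r_0)$ for every chart.*

We condition on the first $n_1$ points and assume that $\mathcal G$ holds.

*The linear term.* Let $\beta'=\min(\beta,2)$. Suppose $|u(z)|<1/L$. Then $|\nabla u(z)|\ge1/L$ and $B(z,\varepsilon)\subset D$. For $|y|\le\varepsilon$ we have $s(z,z+y)=\operatorname{sign}(\nabla u(z)\cdot y)$ unless $|\nabla u(z)\cdot y|\le C\varepsilon^{\beta'}$. The exceptional $y$ fill a set of volume at most $C\varepsilon^{m+\beta'}$, and the odd function $K_\varepsilon(y)\operatorname{sign}(\nabla u(z)\cdot y)$ integrates to zero. Therefore
$$|w(z)|\le C\varepsilon^{\beta'-2}\qquad\text{whenever }|u(z)|<1/L .\tag{2.1}$$
By (i), this applies on $\Omega\triangle\hat\Omega$. By (ii), a point $(x,t)\in\Omega\triangle\hat\Omega$ in a chart satisfies $|t-f(x)|\le4L|G(x)|$. Hence
$$|\Omega\triangle\hat\Omega|\le Ch^\beta\langle M\rangle .\tag{2.2}$$
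The second term of (1.3) thus has variance at most $Cn^{-1}h^\beta\varepsilon^{2\beta'-4}\langle M\rangle$.

*The backward edges.* Suppose $\phi(z,z')\ne0$. Both points are within $\varepsilon$ of $\partial\Omega$. Each therefore lies in some $Z_p(r_0)$, and the other then lies in $Z_p(2r_0)$. Write $z=(x,t)$ and $z'=(x',t')$ in such a chart. We have $t<f(x)$, $t'\ge f(x')$ and $u(z)\ge u(z')$. By (ii),
$$u(z)\le G(x)-\frac{|t-f(x)|}{4L},\qquad u(z')\ge G(x')+\frac{|t'-f(x')|}{4L}.$$
Subtracting, and using $|x-x'|\le\varepsilon\le h$, we get
$$\big(u(z)-u(z')\big)+\frac{|t-f(x)|+|t'-f(x')|}{4L}\le G(x)-G(x')\le\varepsilon\tau\min\big(M(x),M(x')\big).\tag{2.3}$$

So for fixed $z$, the set of $z'$ with $\phi(z,z')\neq0$ has volume at most $C\varepsilon^d\tau M(x)$, and it is empty unless $|t-f(x)|\le C\varepsilon\tau M(x)$. The same holds with the roles of $z$ and $z'$ exchanged. Since $|\phi|\le C\varepsilon^{-d-1}$,
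$$\iint|\phi|\le C\tau^2\langle M^2\rangle,\qquad \iint\phi^2\le\frac{C\tau^2}{\varepsilon^{d+1}}\langle M^2\rangle,\qquad\int(\phi_1^2+\phi_2^2)\le\frac{C\tau^3}{\varepsilon}\langle M^3\rangle .\tag{2.4}$$

*Conclusion.* The projection can only decrease the error, and it keeps the error bounded on $\mathcal G^c$. Combining (1.4), (1.5), Lemmas 1.1 and 2.1 and the estimates above,
$$\mathbb E\big(\hat P_n-\operatorname{Per}(\Omega)\big)^2\le C\Big(\varepsilon^{4\beta-4}+\frac{\tau^2}{n^2\varepsilon^{d+1}}+\frac{\tau^3}{n\varepsilon}+\frac{h^\beta\varepsilon^{2\beta'-4}}n+e^{-cn}\Big).$$
By (1.1), the first two terms equal $n^{-2a_1}$. The ratio of the third to the second is $\tau n\varepsilon^d\le\tau nh^d=1$. If $\beta\ge2$, the fourth term equals $n^{-2a_2}$. If $\beta\le2$, its ratio to the second is $nh^{2-\beta}\varepsilon^{2\beta+d-3}\le1$. This proves the theorem. ∎

## 3. Proof of Theorem 1.3

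We give the statistician a labelled Poisson process of intensity $2n$ on $D$. With probability $1-o(1)$ it has at least $n$ points, so it suffices to prove lower bounds in this model.

Move the origin to the centre of $D$. Let $f_0(x)=(1/16-|x|^2)^{1/2}$, and fix a cube $Q_0\subset\{x\in\mathbb R^m:|x|\le1/16\}$. For $F$ supported in $Q_0$, put
$$\Omega_F=\{(x,t):|x|<1/4,\ -f_0(x)<t<f_0(x)+F(x)\}.$$
If $\|F\|_\beta\le c_0$ with $c_0$ small, then $\Omega_F\in\mathcal S_\beta(L_0)$ for a fixed $L_0$. Indeed, a defining function is $v_0(x,t-\chi_0(t)F(x))$. Here $v_0$ is a smooth defining function of the ball $\Omega_0$ that is constant outside $B(0,0.3)$, and $\chi_0\in C_c^\infty(0.1,0.4)$ equals $1$ on $[0.2,0.3]$. If $\beta\ge2$ and $c_0$ is small, $\Omega_F$ is also convex.

Let $\Phi(p)=\sqrt{1+|p|^2}$ for $p\in\mathbb R^m$. Since $\nabla\Phi(\nabla f_0(x))=-4x$ and $0\le D^2\Phi\le\mathrm{Id}$,
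$$\operatorname{Per}(\Omega_F)-\operatorname{Per}(\Omega_0)=\int_{Q_0}\big[\Phi(\nabla f_0+\nabla F)-\Phi(\nabla f_0)\big]=4m\int F+R_F,\tag{3.1}$$
where $0\le R_F\le\frac12\int|\nabla F|^2$.

Choose $N\asymp h^{-m}$ disjoint *cells* $y_i+h(-1,2)^m$ in $Q_0$. We take
$$F(x)=\kappa h^\beta\sum_{i=1}^NF_i\big((x-y_i)/h\big),\tag{3.2}$$
where the $F_i$ are independent, identically distributed, supported in $(-1,2)^m$, and bounded in $\|\cdot\|_\beta$ by a constant. A small constant $\kappa\le1/10$ ensures $\|F\|_\beta\le c_0$. The quantity (3.1) is a sum of contributions from the individual cells. Fix a nonzero $\zeta\in C_c^\infty((-\frac12,\frac12)^m)$ with $0\le\zeta\le1$.

### 3.1. The rate $n^{-a_2}$

Let $F_i=\omega_i\zeta$, where the $\omega_i$ are independent and uniform on $\{0,1\}$. The region whose labels depend on $\omega_i$ has volume at most $\kappa/n$. With probability $1-o(1)$, at least $N/2$ of these regions contain no Poisson point.

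Condition on the point positions and on the $\omega_i$ of the other cells. This determines the data, and the remaining $\omega_i$ are still independent and uniform. By (3.1), changing one of them from $0$ to $1$ raises the perimeter by at least $c/n$.

Erdős's Littlewood–Offord inequality [11] states that a sum $\sum_{i\le N'}\omega_i\Delta_i$ with all $\Delta_i\ge\Delta$ falls in a given half-open interval of length $\Delta$ with probability at most $2^{-N'}\binom{N'}{\lfloor N'/2\rfloor}\le N'^{-1/2}$. So the perimeter falls in any given interval of length $c'\sqrt N/n$ with conditional probability at most $1/2$. Since $\sqrt N/n\asymp n^{-a_2}$, the theorem follows for $\beta\ge\beta_*$.

### 3.2. The rate $n^{-a_1}$

Now let $1<\beta<\beta_*$ and put $\gamma=\beta+\frac12$, so that $\gamma<m+2$. Let $\mathcal D_k$ be the partition of $[0,1)^m$ into dyadic cubes $Q$ of side $2^{-k}$, with centres $c_Q$. Fix a smooth function $0\le\chi\le1$ that equals $1$ on $[-\frac12,\frac12]^m$ and is supported in $(-\frac32,\frac32)^m$. For a dyadic number $\ell=2^{-k_*}$ and $j\in\{0,1\}$, define
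$$g(x)=\sum_{k=0}^{k_*}\sum_{Q\in\mathcal D_k}2^{-k\gamma}\chi\big(2^k(x-c_Q)\big)\Big(\xi_{Q,0}+2^k\sum_{i=1}^m\xi_{Q,i}\,(x-c_Q)_i\Big),$$
$$\psi_j(x)=\ell^\beta\sum_{q\in\mathcal D_{k_*}}\zeta\Big(\frac{x-c_q}\ell\Big)\cos\Big(\frac{j\,e_1\cdot x}\ell+\Theta_q\Big).$$
The $\xi_{Q,i}$ are uniform on $[-1,1]$, the $\Theta_q$ are uniform on $[0,2\pi]$, and all are independent.

Since $\gamma>\beta$, we have $\|g\|_\beta+\|\psi_j\|_\beta\le C$, uniformly in $\ell$. Also $|\psi_j|\le\ell^\beta$, and $\psi_j$ has Lipschitz constant at most $\Lambda\ell^{\beta-1}$ for a constant $\Lambda$. For each $x$, the variables $\psi_0(x)$ and $\psi_1(x)$ have the same law.

Under prior $j$, the $F_i$ in (3.2) are independent copies of $g+\psi_j$. In cell $i$, change variables by
$$(x,t)\mapsto\Big(\frac{x-y_i}h,\ \frac{t-f_0(x)}{\kappa h^\beta}\Big).$$
The informative data in the cell become a Poisson process of intensity $2\kappa$ on a fixed box $\Xi=(-1,2)^m\times(-C_2,C_2)$, with labels $\mathbf 1\{t<g(x)+\psi_j(x)\}$. Call its law $P_j$. The cells are independent, and the labels outside these boxes do not depend on $F$. The key estimate, proved in Appendix C, is the following.

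**Lemma 3.1.** $\displaystyle\int\big(\sqrt{dP_0}-\sqrt{dP_1}\big)^2\le C\ell^{4\beta+m-2}$.

Given $\theta\in(0,1)$, let $\ell$ be the largest dyadic number with $CN\ell^{4\beta+m-2}\le\theta^2$. Then $h\ell\asymp\varepsilon$, with constants depending on $\theta$. Squared Hellinger distance is subadditive over products. Hence the laws of the full data under the two priors are within total variation distance $\theta$.

We next compare the perimeters. Write $F=F^g+F^\psi$ according to (3.2). The two parts are independent, $\mathbb E\nabla F^\psi=0$, and $|\nabla F^\psi|\le C(h\ell)^{\beta-1}$. On a cube $q$, with $\zeta$ and $\nabla\zeta$ evaluated at $(x-c_q)/\ell$,
$$\mathbb E[\nabla\psi_j\otimes\nabla\psi_j]=\tfrac12\ell^{2\beta-2}\big(\nabla\zeta\otimes\nabla\zeta+j\,\zeta^2e_1\otimes e_1\big).$$
Expand $\Phi$ to second order around $\nabla f_0+\nabla F^g$. The terms of order zero have the same mean under both priors, and those of order one have mean zero. We have $\partial_{11}\Phi\ge c$ on bounded sets, and the rescaled copies of $\zeta^2$ have total integral $Nh^m\int\zeta^2\ge c$. So the mean perimeters $\mu_0,\mu_1$ under the two priors satisfy
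$$\mu_1-\mu_0\ge c(h\ell)^{2\beta-2}-C(h\ell)^{3\beta-3}\ge c_\theta\,n^{-a_1}\tag{3.3}$$
for large $n$.

By (3.1), each cell contributes an independent term of size at most $Ch^m(h^\beta+h^{2\beta-2})$. The standard deviation of the perimeter under either prior is therefore at most
$$C\big(h^{\beta+m/2}+h^{2\beta-2+m/2}\big)=o(n^{-a_1}).\tag{3.4}$$
Here we used $a_1<a_2$ for the first term. For the second we used $(\varepsilon/h)^{2\beta-2}=h^{m(2\beta-2)/(4\beta+m-2)}\gg h^{m/2}$.

Given an estimator, test between the priors by comparing it with $(\mu_0+\mu_1)/2$. The two error probabilities sum to at least $1-\theta$. By (3.3) and (3.4), under one of the priors the estimator errs by at least $c_\theta n^{-a_1}/4$ with probability at least $(1-\theta)/2-o(1)$. Taking $\theta=1/3$ completes the proof. ∎

## 4. Proof of Theorem 1.5

We first construct a bound for fixed $\beta\in(1,2]$, $L$ and $\alpha$. The kernel is now nonnegative. With the pilot $u$ as before, define
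$$\chi_u=\min\big(1,(2-4L|u|)_+\big),\qquad\tilde s(z,z')=\chi_u(z)\chi_u(z')s(z,z'),$$
and let $\tilde w$ be obtained from $\tilde s$ as $w$ was from $s$. Put
$$\pi(z,z')=K_\varepsilon(z'-z)\big(1-s(z,z')\big)\,\mathbf 1\big\{\chi_u(z)=\chi_u(z')=1,\ |u(z)-u(z')|\le n^{-1}\varepsilon^{1-d}\big\},$$
and $\mu=\int_\Omega\int_{D\setminus\Omega}\pi$. Since $0\le\pi\le K_\varepsilon(1-\tilde s)$, the identity (1.4) for $\tilde s$ and (1.2) give
$$\int_\Omega\tilde w+\mu\le\operatorname{Per}_\varepsilon(\Omega)\le\operatorname{Per}(\Omega)\qquad\text{for every measurable }\Omega\subset D.\tag{4.1}$$

The following quantities are determined by the pilot:
$$W=\|\tilde w\|_\infty,\qquad V=\frac{4\max(\|\pi_1\|_\infty,\|\pi_2\|_\infty)}{n_2}+\frac{2\|\pi\|_\infty}{n_2(n_2-1)},$$
where $\pi_1,\pi_2$ are the marginal integrals, as in (1.5). From the second half of the sample compute
$$T=\frac1{n_2}\sum_{i\in I}\big(Y_i-\mathbf 1_{\hat\Omega}(X_i)\big)\tilde w(X_i),\qquad U=\frac1{n_2(n_2-1)}\sum_{i\ne j\in I}Y_i(1-Y_j)\pi(X_i,X_j),$$
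and the fraction $\hat q$ of its points that $\hat\Omega$ misclassifies. With $\alpha'=\alpha/3$ and $\bar q=2\hat q+4/(\alpha'n_2)$, set
$$\underline P(\beta,L,\alpha)=\Big(\int_{\hat\Omega}\tilde w+T+U-W\sqrt{\frac{\bar q}{\alpha'n_2}}-\sqrt{\frac{UV}{\alpha'}}\Big)_+ .$$

*Validity.* Condition on the pilot and let $q=|\Omega\triangle\hat\Omega|$. Then $\mathbb E\hat q=q$, $\int_{\hat\Omega}\tilde w+\mathbb ET=\int_\Omega\tilde w$ and $\mathbb EU=\mu$. Using (1.5) for $U$,
$$\operatorname{Var}\hat q\le q/n_2,\qquad\operatorname{Var}T\le W^2q/n_2,\qquad\operatorname{Var}U\le\mu V.$$
By Chebyshev's inequality, each of the inequalities
$$q\le\bar q,\qquad T-\mathbb ET\le W\sqrt{q/(\alpha'n_2)},\qquad U-\mu\le\sqrt{\mu V/\alpha'}$$
fails with probability at most $\alpha'$. For the first, a failure requires both $q>4/(\alpha'n_2)$ and $\hat q<q/2$. The third implies $U-\sqrt{UV/\alpha'}\le\mu$, as one sees by treating $U\le\mu$ and $U>\mu$ separately. By (4.1), $\underline P(\beta,L,\alpha)\le\operatorname{Per}(\Omega)$ with probability at least $1-\alpha$, for every measurable $\Omega$.

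*Accuracy.* Let $\Omega\in\mathcal S_\beta(L)$ and let $n$ be large. Since $\chi_u$ is Lipschitz and vanishes where $|u|\ge1/(2L)$, (2.1) gives $W\le C\varepsilon^{\beta-2}$.

If $\chi_u(z)=1$, then $u$ has derivative at least $1/(2L)$ in a fixed direction throughout $B(z,\varepsilon)$. Hence the set of $z'\in B(z,\varepsilon)$ with $|u(z)-u(z')|\le n^{-1}\varepsilon^{1-d}$ has volume at most $C/n$. It follows that $V\le Cn^{-2}\varepsilon^{-d-1}$.

On $\mathcal G$, Lemma 2.1(i) shows that $\chi_u=1$ at both ends of every cut edge. The gap in the first inequality of (4.1) therefore comes only from backward pairs with
$$u(z)-u(z')>n^{-1}\varepsilon^{1-d}=\varepsilon\tau(h/\varepsilon)^d.$$
By (2.3), such pairs have $M(x)>(h/\varepsilon)^d$. The computation leading to (2.4) bounds their contribution by
$$C\tau^2\big\langle M^2\mathbf 1\{M>(h/\varepsilon)^d\}\big\rangle\le C\tau^2(\varepsilon/h)^{2d}\langle M^4\rangle\le C\varepsilon^{2\beta-2}\langle M^4\rangle .$$
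On $\mathcal G$ we also have $q\le Ch^\beta\langle M\rangle$ by (2.2), and $\mu\le C\tau^2\langle M^2\rangle$ by (2.4). Use Lemma 1.1 for the bias, and the Cauchy–Schwarz inequality for the fluctuations of $T$ and $U$ and for the two subtracted terms. Since $1/n\le h^\beta$, we obtain
$$\mathbb E\big(\operatorname{Per}(\Omega)-\underline P(\beta,L,\alpha)\big)_+\le C_\alpha\Big(\varepsilon^{2\beta-2}+\varepsilon^{\beta-2}\sqrt{\frac{h^\beta}n}+\frac\tau{n\varepsilon^{(d+1)/2}}+e^{-cn}\Big)\le C_\alpha r_n .$$
The last step is the comparison made at the end of Section 2.

*Adaptation.* Enumerate the pairs $(\beta_j,L_j)$, $j\ge1$, with $\beta_j\in(1,2]$ rational and $L_j\ge3$ an integer. Put
$$\underline P_n=\max_{j\le n}\underline P(\beta_j,L_j,2^{-j}\alpha).$$
A union bound gives (i). The accuracy estimate gives (ii), because $\mathcal S_\beta(L)$ increases with $L$.

*Optimality.* Use the priors of Subsection 3.2 with $\theta=(1-\alpha)/2$. Under prior $0$, a valid lower confidence bound is at most $\mu_0+o(r_n)$ with probability at least $1-\alpha-o(1)$, by (3.4). Under prior $1$ the same event has probability at least $(1-\alpha)/2-o(1)$. There the perimeter is at least $\mu_0+cr_n$ with probability $1-o(1)$, by (3.3) and (3.4). This proves (iii). ∎

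### 4.1. Application to perimeter testing

We prove Proposition 1.6. In this subsection $\varepsilon$ is a free parameter.

*Existence.* Extend $\Omega$ to a periodic set $\tilde\Omega\subset\mathbb R^d$ by reflections in the faces of $D$. Let $f(z)=\mathbb P(z+\varepsilon Z\in\tilde\Omega)$, where $Z$ is a standard Gaussian vector. On $D$ we have $f(z)=\int_\Omega p_\varepsilon(z,z')dz'$ for a symmetric Markov kernel $p_\varepsilon\le C\varepsilon^{-d}$. Put
$$\mu=\frac{\sqrt{2\pi}}\varepsilon\int_\Omega\int_{D\setminus\Omega}p_\varepsilon=\frac{\sqrt{\pi/2}}\varepsilon\int_D|f-\mathbf 1_\Omega| .$$
On the torus $(\mathbb R/2\mathbb Z)^d$, translation by $y$ changes $\mathbf 1_{\tilde\Omega}$ in $L^1$ by at most $\int_{\partial^*\tilde\Omega}|y\cdot\nu|$, where $\nu$ is the unit normal. Averaging over $y=\varepsilon Z$ gives $\mu\le\operatorname{Per}(\Omega)$.

For the reverse direction we follow Neeman [20]. Let $\mathcal I$ be the standard normal density composed with the standard normal quantile function. For a unit vector $e$,
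$$\varepsilon\,e\cdot\nabla f(z)=\mathbb E\big[(e\cdot Z)\mathbf 1_{\tilde\Omega}(z+\varepsilon Z)\big].$$
Among sets of given Gaussian measure, a half-space maximizes the right side, so $\varepsilon|\nabla f|\le\mathcal I(f)$. By the coarea formula,
$$\int_0^1\frac{\min(\theta,1-\theta)}{\mathcal I(\theta)}\operatorname{Per}(\{f>\theta\})\,d\theta\le\frac1\varepsilon\int_D\min(f,1-f)\le\sqrt{2/\pi}\,\mu .$$
The weight on the left has total mass $\sqrt{2/\pi}$. So, for some $\theta_0=\theta_0(\eta)>0$, there is a $\theta\in[\theta_0,1-\theta_0]$ such that $E=\{f>\theta\}\cap D$ satisfies
$$\operatorname{Per}(E)\le\frac{1+\eta}{1+\eta/2}\,\mu,\qquad|E\triangle\Omega|\le\varepsilon\mu/\theta_0.$$

Take $\delta=(1+\eta)\rho\varepsilon/\theta_0$. Then every $\delta$-far set has $\mu>(1+\eta/2)\rho$. By the bound (1.5), the U-statistic with kernel $\sqrt{2\pi}\,\varepsilon^{-1}p_\varepsilon(X_i,X_j)Y_i(1-Y_j)$ estimates $\mu$ without bias and with variance at most
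$$C\mu\big(n^{-1}\varepsilon^{-1}+n^{-2}\varepsilon^{-d-1}\big).$$
Let $\varepsilon$ be a large multiple of $n^{-2/(d+1)}$, and reject when this statistic exceeds $(1+\eta/4)\rho$. Chebyshev's inequality shows that this is a $\delta$-tester.

*Non-existence.* Place $N=\lfloor\rho/(2d\ell^{d-1})\rfloor$ disjoint cubes of side $\ell$ in $D$, and toss an independent fair coin for each. Under the first prior, the coin decides whether the cube belongs to $\Omega$. Then $\operatorname{Per}(\Omega)\le\rho$. Under the second prior, the cube is divided into a checkerboard of $J^d$ subcubes, where $J=\lceil16d(1+\eta)\rceil$, and the coin decides which colour belongs to $\Omega$.

Under the second prior, translation by $(\ell/J)e_1$ changes $\mathbf 1_\Omega$ on a subset of the cubes of volume at least $N\ell^d/2\ge\rho\ell/(8d)$. On the same subset, the translation changes $\mathbf 1_E$ in $L^1$ by at most $(\ell/J)\operatorname{Per}(E)$. Hence $2|E\triangle\Omega|\ge\rho\ell/(16d)$ whenever $\operatorname{Per}(E)\le(1+\eta)\rho$, and $\Omega$ is $c\ell$-far.

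If no cube contains two sample points, the labels have the same conditional law under both priors. The total variation distance is thus at most $n^2N\ell^{2d}\le\rho n^2\ell^{d+1}$. This is less than $1/3$ when $\ell$ is a small multiple of $n^{-2/(d+1)}$, so no $c\ell$-tester exists. ∎

## Appendix A. Proof of Lemma 1.1

Let $\Omega=\{v<0\}$, and let $\nu$ be its outer unit normal.

**The case $\beta\le2$.** For $|y|\le\varepsilon$, let $S_y=\{p\in\partial\Omega:y\cdot\nu(p)>C_1\varepsilon^\beta\}$. If $C_1$ is large, the Hölder continuity of $\nabla v$ makes $\theta\mapsto v(p+\theta y)$ strictly increasing on $[-1,1]$ for each $p\in S_y$. Hence $(p,\theta)\mapsto p-\theta y$ maps $S_y\times(0,1)$ injectively into $\{z\in\Omega:z+y\notin\Omega\}$. Its Jacobian is $y\cdot\nu(p)$. Integrating over $y$,
$$\operatorname{Per}_\varepsilon(\Omega)\ge\frac2{\sigma_d\,\varepsilon^{d+1}}\int_{\partial\Omega}\int_{|y|\le\varepsilon}(y\cdot\nu)\,\mathbf 1\{y\cdot\nu>C_1\varepsilon^\beta\}\,dy\,d\mathcal H^{m}\ge(1-C\varepsilon^{2\beta-2})\operatorname{Per}(\Omega).$$
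Together with (1.2), this proves the claim.

**The case $\beta>2$.** Let $R=\lfloor2\beta\rfloor$, so that $R>2\beta-2$. Choose a radial $\Gamma\in C_c^\infty(B(0,1/R))$ with $\int_{\mathbb R^m}\Gamma(x,0)\,dx=1$, and set
$$K=\Delta\sum_{j=1}^R(-1)^{j+1}\binom Rjj^{-m}\Gamma(\cdot/j).$$
Since $\int K=0$, for small $\varepsilon$ we have $\operatorname{Per}_\varepsilon(\Omega)=-\int_\Omega\int_\Omega K_\varepsilon(z'-z)$. The divergence theorem in each variable gives
$$\operatorname{Per}_\varepsilon(\Omega)=\sum_{j=1}^R(-1)^{j+1}\binom RjJ(j\varepsilon),\qquad J(\varepsilon)=\iint_{\partial\Omega\times\partial\Omega}\varepsilon^{-m}\Gamma\Big(\frac{p'-p}\varepsilon\Big)\nu(p)\cdot\nu(p').$$
Put $J(0)=\operatorname{Per}(\Omega)$. We must show that the $R$-th finite difference
$$\delta_\varepsilon^RJ=\sum_{j=0}^R(-1)^j\binom RjJ(j\varepsilon)$$
is $O(\varepsilon^{2\beta-2})$.

Insert a smooth partition of unity in the variable $p$, subordinate to the cubes $Z_p(r_0)$ of Section 2 and with uniformly bounded derivatives. In one chart, with $A=\nabla f\in C^{\beta-1}$ and cutoff $\chi$, the contribution to $J(\varepsilon)$ is
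$$\iint\chi(x,f(x))\,\Gamma\big(y,\,y\cdot A(x)+b\big)\big(1+A(x)\cdot A(x+\varepsilon y)\big)\,dy\,dx,$$
where
$$b=\int_0^1y\cdot\big(A(x+\theta\varepsilon y)-A(x)\big)d\theta=O(\varepsilon).$$
This formula is also correct at $\varepsilon=0$, because $\int\Gamma(y,y\cdot A)\,dy=(1+|A|^2)^{-1/2}$.

Expand $\Gamma$ in $b$ to order $R-1$, and multiply out the powers of $b$. The remainder is $O(\varepsilon^R)$. What is left is a finite sum of integrals, over bounded parameters independent of $\varepsilon$, of expressions
$$T(\varepsilon)=\int\prod_{i=1}^kA_i(x+\varepsilon y_i)\,dx,\qquad2\le k\le R+2,\quad|y_i|\le1,\quad\|A_i\|_{\beta-1}\le C .$$
After multiplying by cutoffs, we may regard the $A_i$ as functions on the unit torus.

Take Littlewood–Paley decompositions $A_i=\sum_{j\ge0}A_{i,j}$. Here $\|A_{i,j}\|_\infty\le C2^{-j(\beta-1)}$, and the frequencies of $A_{i,j}$ have size at most $2^{j+1}$ and, for $j\ge1$, at least $2^{j-1}$. A product of such pieces has integral zero unless its two largest indices differ by at most a constant. Let $T_l$ collect the terms whose largest index is $l$. By this observation and Bernstein's inequality,
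$$|T_l|\le C2^{-l(2\beta-2)},\qquad|\partial_\varepsilon^RT_l|\le C2^{lR}\,2^{-l(2\beta-2)}.$$
Since $R>2\beta-2$,
$$|\delta_\varepsilon^RT|\le C\sum_{l\ge0}2^{-l(2\beta-2)}\min\big(1,(2^l\varepsilon)^R\big)\le C\varepsilon^{2\beta-2}.\qquad∎$$

## Appendix B. Proof of Lemma 2.1

*The event $\mathcal G$.* There is a constant $C_0$ with the following property for all small $\delta$. If $\tilde v\in\mathcal V_\beta(L)$ and $\tilde v(z)\le0$, then $B(z,C_0\delta)$ contains a ball of radius $\delta$ on which $\tilde v<0$. The same holds with the signs reversed. Indeed, if $|\tilde v(z)|\ge1/L$ one takes $B(z,\delta)$. Otherwise one moves the centre by $C_0\delta/2$ along $\mp\nabla\tilde v(z)$.

Fix a small constant $\delta$. Let $\mathcal G$ be the event that every ball of radius $\delta$ in $D$ contains one of the first $n_1$ points. A finite covering gives $\mathbb P(\mathcal G^c)\le Ce^{-cn}$. On $\mathcal G$, the set $\Omega\triangle\hat\Omega$ contains no ball of radius $\delta$, because the pilot reproduces the labels.

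The property above, applied to $u$, shows that $\Omega\triangle\hat\Omega$ lies within $C_0\delta$ of $\partial\Omega$. Applied to $v$, it shows that $u$ has a zero in $B(p,C_0\delta)$ for each $p\in\partial\Omega$. Thus $|u(p)|\le LC_0\delta$. For small $\delta$ this gives (i), since $r_0\le1/(4L^2)$. It also gives $|\nabla u(p)|\ge1/L$.

Let $\nu_u,\nu_v$ be the unit vectors along $\nabla u(p),\nabla v(p)$. Suppose $\nu_u\cdot\nu_v\le1/2$. Then the unit vector $e$ along $\nu_v-\nu_u$ has $e\cdot\nu_v\ge1/2$ and $e\cdot\nu_u\le-1/2$. By the choice of $r_0$,
$$v(p+r_0e)\ge\frac{r_0}{4L},\qquad u(p+r_0e)\le LC_0\delta-\frac{r_0}{4L}.$$
For small $\delta$ this puts $B(p+r_0e,\delta)$ inside $\hat\Omega\setminus\Omega$, a contradiction. Hence $\partial_tu(p)\ge1/(2L)$, and (ii) follows from the choice of $r_0$.

*The moments of $M$.* Fix a chart, a point $x_0\in(-2r_0,2r_0)^m$ and a radius $h\le r\le r_0$. Divide $Q=x_0+[-r,r]^m$ into $J^m$ equal subcubes, where $J$ is a constant to be chosen. Over each subcube consider the two regions $0<t-f(x)<r^\beta$ and $-r^\beta<t-f(x)<0$. With probability at least $1-C\exp(-c(r/h)^{\beta+m})$, each of these $2J^m$ regions contains one of the first $n_1$ points. Assume this happens.

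The pilot is nonnegative at the upper points and negative at the lower ones. So each subcube contains a point where $G\ge-Lr^\beta$ and a point where $G\le Lr^\beta$. By continuity, it contains a point where $|G|\le Lr^\beta$.

Let $P$ be the Taylor polynomial of $G$ at $x_0$ of degree $\lceil\beta\rceil-1$. On $Q$ we have $|G-P|+r|\nabla(G-P)|\le Cr^\beta$. Equivalence of norms on polynomials gives $r\sup_Q|\nabla P|\le C'\sup_Q|P|$, with $C'=C'(d,\beta)$. Hence
$$\sup_Q|P|\le Cr^\beta+\frac{2\sqrt m\,C'}J\sup_Q|P| .$$
Take $J\ge4\sqrt m\,C'$. Then $|G|+r|\nabla G|\le Cr^\beta$ on $Q$, and so $M(x_0)\le C(r/h)^\beta$.

The bound $M\le Ch^{-\beta}$ always holds. Therefore $\mathbb P(M(x_0)>C\lambda^\beta)\le Ce^{-c\lambda}$ for all $\lambda\ge1$. The moment bounds follow by integrating over $x_0$. ∎

## Appendix C. Proof of Lemma 3.1

Let $Z=(z_1,\dots,z_{\mathsf n})$ list the Poisson points $z_i=(x_i,t_i)$ of $\Xi$ in random order, and let $Y$ be their labels. Put $\bar t_i=t_i-g(x_i)$. For $i\ne i'$, let $A_{ii'}$ be the event that $x_i$ and $x_{i'}$ lie in the same cube of $\mathcal D_{k_*}$ and
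$$|\bar t_i|\le\ell^\beta,\qquad|\bar t_i-\bar t_{i'}|\le\Lambda\ell^{\beta-1}|x_i-x_{i'}| .\tag{C.1}$$
The event $A=\bigcup A_{ii'}$ depends only on $(Z,g)$.

**Step 1: the two models agree outside $A$.** Fix $(Z,g)\notin A$. The label of $z_i$ is $\mathbf 1\{\psi_j(x_i)>\bar t_i\}$. Labels over different cubes of $\mathcal D_{k_*}$ are independent. If $|\bar t_i|>\ell^\beta$ or $x_i\notin[0,1)^m$, the label is deterministic and does not depend on $j$.

Consider two of the remaining points over the same cube, with $\bar t_i\le\bar t_{i'}$. Since (C.1) fails,
$$\bar t_{i'}-\bar t_i>|\psi_j(x_{i'})-\psi_j(x_i)|.$$
Hence $\psi_j(x_{i'})>\bar t_{i'}$ implies $\psi_j(x_i)>\bar t_i$. The events that the labels equal $1$ are therefore nested, in an order that does not depend on $j$. Their joint law is determined by their individual probabilities, and these do not depend on $j$ either.

It follows that $\mathbb P_j(Y=y\mid Z)=p(y)+p_j(y)$, where $p_j(y)=\mathbb P_j(Y=y,A\mid Z)$ and $p$ is the same for both models. We have
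$$\big(\sqrt{p+p_0}-\sqrt{p+p_1}\big)^2\le\frac{(p_0-p_1)^2}{2p+p_0+p_1}\le\frac{p_0^2}{p+p_0}+\frac{p_1^2}{p+p_1}.$$
Sum over $y$, average over $Z$, and apply Jensen's inequality. With $\mathcal F=\sigma(Z,Y,\psi_j)$, this gives
$$\int\big(\sqrt{dP_0}-\sqrt{dP_1}\big)^2\le\sum_{j=0,1}\mathbb E_j\big[\mathbb P_j(A\mid Z,Y)^2\big]\le\sum_{j=0,1}\mathbb E_j\big[\mathbb P_j(A\mid\mathcal F)^2\big].\tag{C.2}$$

From now on we fix $j$ and condition on $\mathsf n\ge2$, so that the points are independent and uniform in $\Xi$. We study $A_{12}$, assuming that $x_1$ and $x_2$ lie in the same cube of $\mathcal D_{k_*}$. Put $\varrho=|x_1-x_2|\le\sqrt m\,\ell$.

**Step 2: a scale at which the boundary can be moved.** Let $Q_k\in\mathcal D_k$ be the cube containing $x_1$ and $x_2$, and let $3Q_k$ be its concentric triple. Put $\eta=2^{-m-\gamma-1}/(m+1)$. Call a level $k\le k_*$ *free* if both of the following hold:

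- (a) $|\xi_{Q_k,i}|\le1-\eta$ for $0\le i\le m$;
- (b) no $z_i$ with $i\ge3$ has both $x_i\in3Q_k$ and $|t_i-(g+\psi_j)(x_i)|\le2^{-k\gamma}$.

Let $\mathsf k$ be the smallest free level, with $\mathsf k=k_*+1$ if there is none. It does not depend on $t_1$ or $t_2$.

Condition (a) fails independently at different levels, each time with probability at most $2^{-m-\gamma-1}$. Given $g$ and $\psi_j$, condition (b) fails at level $k$ with probability at most $C\mathsf n2^{-k(m+\gamma)}$.

Suppose $\mathsf k\ge k$. Then for some $0\le i\le k$, condition (a) fails at all of the levels $i,\dots,k-1$, and either $i=0$ or (b) fails at level $i-1$. Therefore
$$\mathbb P(\mathsf k\ge k\mid x_1,x_2)\le C\mathsf n\sum_{i=0}^k2^{-i(m+\gamma)}2^{-(k-i)(m+\gamma+1)}\le C\mathsf n\,2^{-k(m+\gamma)} .$$
Let $A^k=A_{12}\cap\{\mathsf k=k\}$. Integrating over $t_1,t_2$ subject to (C.1), we obtain
$$\mathbb P(A^k\mid x_1,x_2)\le C\mathsf n\,\varrho\,\ell^{2\beta-1}\,2^{-k(m+\gamma)} .\tag{C.3}$$

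**Step 3: the posterior probability of $A^k$.** We claim that
$$\mathbb P(A^k\mid\mathcal F)\le C\varrho^{-1}\ell^{2\beta-1}\,2^{k(2\gamma-2)} .\tag{C.4}$$
For $k=k_*+1$ this is trivial: since $\varrho\le\sqrt m\,\ell$ and $\gamma>\beta$, the right side is at least $1$ once $C\ge\sqrt m$.

Let $k\le k_*$, and write $r=2^{-k}$ and $Q=Q_k$. Given $\mathcal F$, the coefficient vector $\xi$ is uniformly distributed on the set $S$ of vectors, with entries in $[-1,1]$, that produce the observed labels. For $a,b\in\mathbb R$ put
$$\varphi_{a,b}(x)=\chi\Big(\frac{x-c_Q}r\Big)\Big(a+(b-a)\frac{(x-x_1)\cdot(x_2-x_1)}{\varrho^2}\Big).$$
Then $\varphi_{a,b}(x_1)=a$ and $\varphi_{a,b}(x_2)=b$. Adding $\varphi_{a,b}$ to $g$ amounts to a translation $\xi\mapsto\xi+\Delta_{a,b}$ that involves only the coefficients of $Q$.

Let $c_1=\eta/(5\sqrt m)$. Let $\mathcal R$ be the square of pairs $(a,b)$ with $|a|,|b|\le c_1\varrho\,r^{\gamma-1}$ and the following signs: $a\ge0$ if $Y_1=1$ and $a\le0$ otherwise, and likewise for $b$ and $Y_2$.

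Let $(a,b)\in\mathcal R$. Since $\varrho\le\sqrt m\,r$ and $|x-x_1|\le2\sqrt m\,r$ on $3Q$, we have $|\varphi_{a,b}|\le\eta r^\gamma$. The constant coefficient of $Q$ changes by $r^{-\gamma}\varphi_{a,b}(c_Q)$, and each linear coefficient changes by at most $2c_1$. So all entries of $\Delta_{a,b}$ are at most $\eta$ in absolute value.

It follows that $\xi\in S\cap A^k$ implies $\xi+\Delta_{a,b}\in S$. Indeed, the coefficients stay in $[-1,1]$ by (a). The labels of $z_1$ and $z_2$ are preserved by the choice of signs. The other labels are preserved by (b). By Fubini's theorem and translation invariance,
$$|\mathcal R|\,|S\cap A^k|\le\int_S\big|\{(a,b)\in\mathcal R:\xi'-\Delta_{a,b}\text{ satisfies (C.1) for the pair }(1,2)\}\big|\,d\xi'.$$
For fixed $\xi'$, the conditions (C.1) confine $a$ to an interval of length $2\ell^\beta$ and $a-b$ to an interval of length $2\Lambda\ell^{\beta-1}\varrho$. The right side is thus at most $4\Lambda\varrho\,\ell^{2\beta-1}|S|$. Since $|\mathcal R|=c_1^2\varrho^2r^{2\gamma-2}$, this proves (C.4).

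**Step 4: conclusion.** Bound one factor of $\mathbb P(A^k\mid\mathcal F)^2$ by (C.4), and the expectation of the other by (C.3). The powers of $\varrho$ cancel. The probability that $x_1$ and $x_2$ share a cube of $\mathcal D_{k_*}$ is at most $\ell^m$. Hence
$$\mathbb E\big[\mathbb P(A^k\mid\mathcal F)^2\big]\le C\mathsf n\,\ell^{4\beta+m-2}\,2^{-k(m+2-\gamma)} .$$
Since $\gamma<m+2$, the square roots of these bounds are summable in $k$. Minkowski's inequality, applied to the sum over $k$ and over the at most $\mathsf n^2$ exchangeable pairs, gives
$$\mathbb E\big[\mathbb P(A\mid\mathcal F)^2\,\big|\,\mathsf n\big]\le C\mathsf n^5\ell^{4\beta+m-2}.$$
Finally, $\mathsf n$ is Poisson with bounded mean. Averaging over $\mathsf n$ and using (C.2) proves the lemma. ∎

## References

[1] C. Aaron, A. Cholaquidis and R. Fraiman, *Estimation of surface area*, Electron. J. Stat. 16 (2022). arXiv:2007.08484.

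[2] E. Arias-Castro, B. Pateiro-López and A. Rodríguez-Casal, *Minimax estimation of the volume of a set under the rolling ball condition*, J. Amer. Statist. Assoc. 114 (2019). arXiv:1605.01333.

[3] E. Arias-Castro and A. Rodríguez-Casal, *On estimating the perimeter using the alpha-shape*, Ann. Inst. Henri Poincaré Probab. Stat. 53 (2017). arXiv:1507.00065.

[4] I. Armendáriz, A. Cuevas and R. Fraiman, *Nonparametric estimation of boundary measures and related functionals: asymptotic results*, Adv. Appl. Probab. 41 (2009).

[5] M.-F. Balcan, E. Blais, A. Blum and L. Yang, *Active property testing*, FOCS 2012.

[6] P. J. Bickel and Y. Ritov, *Estimating integrated squared density derivatives: sharp best order of convergence estimates*, Sankhyā Ser. A 50 (1988).

[7] X. Cabré, *Calibrations and null-Lagrangians for nonlocal perimeters and an application to the viscosity theory*, Ann. Mat. Pura Appl. 199 (2020).

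[8] A. Cuevas, R. Fraiman and A. Rodríguez-Casal, *A nonparametric approach to the estimation of lengths and surface areas*, Ann. Statist. 35 (2007).

[9] E. Dobriban, R. Mukherjee, J. M. Robins and Z. Wang, *Improved variance estimation in homoskedastic nonparametric random-design regression via a two-scale approach*, arXiv:2609.08783.

[10] D. L. Donoho, *One-sided inference about functionals of a density*, Ann. Statist. 16 (1988).

[11] P. Erdős, *On a lemma of Littlewood and Offord*, Bull. Amer. Math. Soc. 51 (1945).

[12] N. García Trillos, D. Slepčev and J. von Brecht, *Estimating perimeter using graph cuts*, Adv. Appl. Probab. 49 (2017). arXiv:1602.04102. Statement numbers refer to the arXiv version.

[13] G. Gayraud, *Estimation of functionals of density support*, Math. Methods Statist. 6 (1997).

[14] W. Hoeffding, *A class of statistics with asymptotically normal distribution*, Ann. Math. Statist. 19 (1948).

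[15] R. Jiménez and J. E. Yukich, *Nonparametric estimation of surface integrals*, Ann. Statist. 39 (2011).

[16] J.-C. Kim and A. Korostelev, *Estimation of smooth functionals in image models*, Math. Methods Statist. 9 (2000).

[17] A. P. Korostelev and A. B. Tsybakov, *Minimax Theory of Image Reconstruction*, Lecture Notes in Statistics 82, Springer, 1993.

[18] P. Kothari, A. Nayyeri, R. O'Donnell and C. Wu, *Testing surface area*, SODA 2014.

[19] E. Mammen and A. B. Tsybakov, *Asymptotical minimax recovery of sets with smooth boundaries*, Ann. Statist. 23 (1995).

[20] J. Neeman, *Testing surface area with arbitrary accuracy*, STOC 2014.

[21] V. Pagliari, *Halfspaces minimise nonlocal perimeter: a proof via calibrations*, Ann. Mat. Pura Appl. 199 (2020).

[22] B. Pateiro-López and A. Rodríguez-Casal, *Length and surface area estimation under smoothness restrictions*, Adv. Appl. Probab. 40 (2008).

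[23] M. Reiß and M. Wahl, *Functional estimation and hypothesis testing in nonparametric boundary models*, Bernoulli 25 (2019). arXiv:1708.02854.

[24] J. Robins, E. Tchetgen Tchetgen, L. Li and A. van der Vaart, *Semiparametric minimax rates*, Electron. J. Stat. 3 (2009).

[25] Y. Shen, C. Gao, D. Witten and F. Han, *Optimal estimation of variance in nonparametric regression with random design*, Ann. Statist. 48 (2020).

[26] C. Thäle and J. E. Yukich, *Asymptotic theory for statistics of the Poisson–Voronoi approximation*, Bernoulli 22 (2016).
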